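\documentclass[reqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\DM}{\mathfrak{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MK}{\mathrm{MK}}
\newcommand{\fr}{\hfill$\blacksquare$}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
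\newtheorem{rem}[theo]{Remark}

\title{Quantum optimal transport and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the quantum Monge--Kantorovich functional of Golse, Mouhot and Paul satisfies the triangle inequality, for all density operators with finite second moments. In this generality the inequality was known only up to an additive error of order $\sqrt\hbar$. The result persists under entropic regularization, and it extends to triples that mix classical and quantum states. It also holds in finite dimension when the cost is built from the generators of an irreducible representation of a compact connected Lie group, although it fails for general observables. Our main tool is a gluing of quantum couplings through a coherent-state measurement, in which half of the measurement noise cancels. Finally, we obtain a sharp lower bound for the transport cost in terms of the Wasserstein distance between Husimi measures.
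\end{abstract}

\tableofcontents

\section{Introduction}

This work establishes the triangle inequality for static quantum optimal transport in the setting where that problem was introduced. Given self-adjoint operators $R_1,\dots,R_n$ and density operators $\rho,\sigma$ on a Hilbert space $\cH$, we consider
\begin{equation}\label{eq:problem}
 \fF^\eps(\rho,\sigma)=\inf\big\{\Tr[C\Gamma]+\eps\,\cE(\Gamma|\rho\otimes\sigma)\ :\ \Gamma\mapsto(\rho,\sigma)\big\},
\end{equation}
with the quadratic cost
\begin{equation}\label{eq:cost}
 C=\sum_{k=1}^n(R_k\otimes\Id-\Id\otimes R_k)^2 .
\end{equation}
The infimum runs over the \emph{couplings} of $\rho$ and $\sigma$, that is, the density operators on $\cH\otimes\cH$ with these two partial traces. The parameter $\eps\ge0$ weights the quantum relative entropy $\cE$.

When $\cH=L^2(\R^d)$ and the $R_k$ are the position and momentum operators, $\MK:=\sqrt{\fF^0}$ is the quantum analogue of the Wasserstein distance $W_2$ defined by Golse, Mouhot and Paul \cite{GMP}. It is symmetric, and the uncertainty principle forces $\MK^2\ge2d\hbar$ even on the diagonal. The basic question about it is whether
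\begin{equation}\label{eq:triangle}
 \MK(\rho_1,\rho_3)\le \MK(\rho_1,\rho_2)+\MK(\rho_2,\rho_3).
\end{equation}
The classical proof glues two couplings along their common marginal. This step is unavailable here, because two bipartite states with a common marginal need not have a tripartite extension. To our knowledge, \eqref{eq:triangle} has remained open.

Our contributions are the following.
\begin{enumerate}
 \item A proof of \eqref{eq:triangle}, in a stronger form and for every $\eps\geq0$ (Theorem~\ref{thm:main}). For $\eps=0$, any of the three states may be a probability measure on phase space (Theorem~\ref{thm:mixed}).
 \item The triangle inequality for $\sqrt{\fF^\eps}$ in finite dimension, for every irreducible representation of a compact connected Lie group. This includes spins of any size (Theorem~\ref{thm:group}).
 \item The sharp bound $\MK^2\ge W_2^2+2d\hbar$, where $W_2$ is the distance between the Husimi measures of the two states (Theorem~\ref{thm:husimi}).
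 \item Counterexamples which delimit these results: the observables cannot be arbitrary, and one can subtract neither the constant $2d\hbar$ nor the self-distances (Proposition~\ref{prop:limits}).
\end{enumerate}

\subsubsection*{Metric properties of quantum optimal transport}

The functional $\MK$ was designed in \cite{GMP} to study the mean-field limit uniformly in $\hbar$. A variant comparing a classical and a quantum state was given in \cite{GP17}, and Kantorovich duality was proved in \cite{CGP}. In finite dimension, duality and Sinkhorn iterations were developed in \cite{FGP} for the entropic problem, and by Caputo, Gerolin, Monina and Portinale \cite{CGMP} for general convex regularizations and for the unbalanced problem. The latter paper, which presents the cost \eqref{eq:cost} as the origin of the static theory, is our starting point.

The closest results are due to Golse and Paul \cite{GP22}. They prove \eqref{eq:triangle} when $\rho_2$ is pure or is a classical density, and in general up to an additive error. In Golse's lecture notes \cite{Golse} this error is $\sqrt{d\hbar}$, which is of the same order as the minimal value of $\MK$. We take two ideas from these works: one can glue along a classical variable, and the Husimi measure of $\rho_2$ can serve as an intermediate point. The treatment of the term $\eps\cE$ by data processing follows Cuturi \cite{Cuturi}.

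The corresponding question was recently settled for two other static theories. De Palma and Trevisan \cite{DPT} transpose one marginal, so that couplings correspond to quantum channels. After partial results in \cite{BPTV}, Wirth \cite{Wirth} proved their conjectured triangle inequality, for arbitrary observables, by composing channels. The couplings in \eqref{eq:problem} correspond instead to channels followed by a transposition, a class which is not closed under composition. Indeed, Proposition~\ref{prop:limits} shows that no argument valid for arbitrary observables can prove \eqref{eq:triangle}.

For couplings without transposition, the recent results are negative. The conjecture of \cite{FECZ} on the antisymmetric cost was disproved by Miller \cite{Miller}. Gao, Ji and Yu \cite{GJY} then showed that, in any finite dimension at least three, the triangle inequality fails for every cost whose optimal value is a semidistance (in particular, vanishes on the diagonal). It can be restored for the antisymmetric cost by allowing only separable couplings \cite{Miller2}. Our theorems allow all couplings. They are compatible with \cite{GJY} because the self-distances are positive.

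\subsubsection*{Idea of the proof}

We measure the middle system of both couplings with coherent states, and we glue along the outcome. The noise of this measurement adds $2d\hbar$ to the normally ordered part of each cost. The zero-point energy $d\hbar$ of the middle system pays for only half of it. The new observation is that the conditional mean of the noise, given the outcome, depends only on $\rho_2$, and is therefore the same for the two couplings. A Cauchy--Schwarz inequality in the glued space turns this fact into a gain which pays for exactly the other half.

\medskip\noindent
\textbf{Organization of the paper:} Section~\ref{sec:setting} contains the definitions and the statements. The gluing construction and the cancellation lemma are in Section~\ref{sec:gluing}. We apply them to position and momentum in Section~\ref{sec:ccr}, and to compact groups in Section~\ref{sec:group}. Section~\ref{sec:zero} proves the Husimi bound and gives the counterexamples.

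\section{Setting and main results}\label{sec:setting}

Hilbert spaces are complex and separable, and inner products are antilinear in the first argument. We denote by $\DM(\cH)$ the set of density operators on $\cH$. For $w\in\cH$ and $\Phi\in\cK\otimes\cH$, we write $\langle w|\Phi\in\cK$ for the partial inner product. An operator on one tensor factor is identified with its extension to the product when no confusion can arise. For unbounded observables, the cost is understood as a quadratic form,
\[
 \Tr[C\Gamma]=\sum_k\big\|(R_k\otimes\Id-\Id\otimes R_k)\Gamma^{1/2}\big\|_{\rm HS}^2 .
\]

\begin{defin}[Regularization]
Throughout, $\cE(\cdot|\cdot)$ is any function on pairs of density operators on $\cH\otimes\cH$, with values in $[0,+\infty]$, such that
\[
 \cE(\alpha|\alpha)=0\qquad\text{and}\qquad \cE(\Theta(\alpha)|\Theta(\beta))\le\cE(\alpha|\beta)\quad\text{for every quantum channel }\Theta .
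\]
For $\eps=0$ the term $\eps\cE$ in \eqref{eq:problem} is omitted.
\end{defin}

The main example is the relative entropy $\cE(\alpha|\beta)=\Tr[\alpha(\log\alpha-\log\beta)]$, see \cite{Lindblad}. With this choice, and in finite dimension, \eqref{eq:problem} is the entropic problem of \cite{FGP,CGMP} plus $\eps$ times the sum of the von Neumann entropies of the marginals.

\subsubsection*{Position and momentum}

Let $\cH=L^2(\R^d)$ and $\hbar>0$. The \emph{quadrature cost} is \eqref{eq:cost} with $(R_k)=(x_1,\dots,x_d,p_1,\dots,p_d)$, where $p_j=-i\hbar\partial_{x_j}$. We denote by $\DM_2(\cH)$ the set of $\rho\in\DM(\cH)$ with $\sum_k\|R_k\rho^{1/2}\|^2_{\rm HS}<\infty$.

\begin{theo}[Triangle inequality]\label{thm:main}
Consider the quadrature cost. Let $\eps\ge0$ and $\rho_1,\rho_2,\rho_3\in\DM_2(\cH)$, and set $F_{ij}=\fF^\eps(\rho_i,\rho_j)$. Then
\begin{equation}\label{eq:main}
 F_{13}\le F_{12}+F_{23}+2\sqrt{(F_{12}-d\hbar)(F_{23}-d\hbar)} .
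\end{equation}
In particular $\sqrt{F_{13}}<\sqrt{F_{12}}+\sqrt{F_{23}}$, and \eqref{eq:triangle} holds.
\end{theo}

We next allow classical states, following \cite{GP17,GP22,Golse}.

\begin{defin}[Classical and quantum states]
A \emph{state} is either an element of $\DM_2(\cH)$, or an element of the set $\mathcal P_2(\R^{2d})$ of probability measures with finite second moments. We set $\theta(\rho)=d\hbar$ in the first case and $\theta(\rho)=0$ in the second.

A coupling of $\mu\in\mathcal P_2(\R^{2d})$ and $\sigma\in\DM_2(\cH)$, taken in either order, is a measurable family $(\sigma_y)_{y\in\R^{2d}}$ in $\DM(\cH)$ with $\int\sigma_y\dd\mu(y)=\sigma$. Its cost is
\[
 \int\sum_{k=1}^{2d}\big\|(R_k-y_k)\sigma_y^{1/2}\big\|^2_{\rm HS}\dd\mu(y),
\]
and $\fd(\mu,\sigma)^2=\fd(\sigma,\mu)^2$ is the infimum of these costs. We set $\fd=\MK$ on pairs of quantum states and $\fd=W_2$ on pairs of classical states.
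\end{defin}

\begin{theo}[Triangle inequality for mixed triples]\label{thm:mixed}
Let $\rho_1,\rho_2,\rho_3$ be states, each of them classical or quantum, and set $\fd_{ij}=\fd(\rho_i,\rho_j)$. Then
\[
 \fd_{13}^2\le \fd_{12}^2+\fd_{23}^2+2\sqrt{\big(\fd_{12}^2-\theta(\rho_1)\big)\big(\fd_{23}^2-\theta(\rho_3)\big)}\le(\fd_{12}+\fd_{23})^2 .
\]
\end{theo}

Thus, after redefining it as zero on the diagonal, $\fd$ is a metric on $\mathcal P_2(\R^{2d})\sqcup\DM_2(\cH)$ which extends $W_2$.

\subsubsection*{Finite-dimensional systems}

Let $G$ be a compact connected Lie group, and fix an $\Ad$-invariant inner product on its Lie algebra $\fg$, with orthonormal basis $(X_k)$. Let $\pi$ be an irreducible unitary representation of $G$ on $\cH$, with highest weight $\lambda$. We set
\begin{equation}\label{eq:group_data}
 R_k=i\,\mathrm{d}\pi(X_k),\qquad h=\sum_{\alpha>0}\langle\lambda,\alpha\rangle\ge0,
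\end{equation}
where the sum runs over the positive roots.

\begin{theo}[Triangle inequality for compact groups]\label{thm:group}
Consider the cost \eqref{eq:cost} with the observables \eqref{eq:group_data}. For every $\eps\ge0$ and all $\rho_1,\rho_2,\rho_3\in\DM(\cH)$,
\[
 \fF^\eps(\rho_1,\rho_3)+h\le\Big(\sqrt{\fF^\eps(\rho_1,\rho_2)}+\sqrt{\fF^\eps(\rho_2,\rho_3)}\Big)^2 .
\]
\end{theo}

For the three spin matrices on $\bC^{2j+1}$ we have $h=j$. Here $\fF^0$ equals $2j$ between a spin coherent state and itself, and $4j^2+2j$ between antipodal coherent states. For large $j$ the minimal distance is therefore negligible compared with the diameter. The theorem also covers $N$ fermions or bosons with $n$ orbitals, with an orthonormal basis of one-body observables: take $G=\mathrm U(n)$ acting on $\bigwedge^N\bC^n$ or on $\mathrm{Sym}^N\bC^n$.

\subsubsection*{The zero-point energy}

Let $\tilde\rho\in\mathcal P_2(\R^{2d})$ be the Husimi measure of $\rho\in\DM_2(L^2(\R^d))$, whose definition is recalled in Section~\ref{sec:ccr}. It was shown in \cite{GMP} that $\MK(\rho,\sigma)^2$ is bounded below by $2d\hbar$ and by $W_2(\tilde\rho,\tilde\sigma)^2-2d\hbar$. The next result contains both estimates.

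\begin{theo}[Sharp Husimi bound]\label{thm:husimi}
For all $\rho,\sigma\in\DM_2(L^2(\R^d))$,
\[
 \MK(\rho,\sigma)^2\ge W_2(\tilde\rho,\tilde\sigma)^2+2d\hbar ,
\]
with equality for every pair of coherent states.
\end{theo}

This suggests subtracting $2d\hbar$ from $\MK^2$. Another natural attempt is to subtract the self-distances, as is done for transposed couplings in \cite{BPTV,Wirth}. Both attempts fail.

\begin{proposition}[Limits of the triangle inequality]\label{prop:limits}\leavevmode
\begin{itemize}
 \item[1)] (Zero-point energy) The function $(\MK^2-c\,d\hbar)^{1/2}$ satisfies the triangle inequality if $0\le c\le\frac23$. It violates it if $\frac{26}{15}<c\le2$.
 \item[2)] (Self-distances) The quantity $\MK(\rho,\sigma)^2-\frac12\MK(\rho,\rho)^2-\frac12\MK(\sigma,\sigma)^2$ can be negative.
 \item[3)] (General observables) There are three observables on $\bC^6$ for which $\sqrt{\fF^0}$ violates the triangle inequality on three distinct states.
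\end{itemize}
\end{proposition}

We do not determine the largest admissible $c$ in 1). We also leave open whether the unbalanced problem of \cite{CGMP} satisfies a triangle inequality.

\section{Gluing through a measurement}\label{sec:gluing}

In this section $(X,m)$ is a $\sigma$-finite measure space, and $(v_x)_{x\in X}$ is a measurable family of unit vectors in $\cH$ such that
\begin{equation}\label{eq:frame}
 \int_X|v_x\rangle\langle v_x|\dd m(x)=\Id\quad\text{weakly}.
\end{equation}
For every Hilbert space $\cK$, the map
\[
 B\colon\cK\otimes\cH\to L^2(m;\cK),\qquad (B\Phi)(x)=\langle v_x|\Phi,
\]
is then an isometry. We fix $\rho_2\in\DM(\cH)$, set $Q(x)=\langle v_x,\rho_2v_x\rangle$, and assume that $Q>0$ almost everywhere.

For $i\in\{1,3\}$, let $\Psi_i\in\cK_i\otimes\cH$ be a unit vector whose reduced state on $\cH$ is $\rho_2$. The function $\psi_i=B\Psi_i$ satisfies $\|\psi_i(x)\|^2=Q(x)$, so $e_i(x)=\psi_i(x)/\sqrt{Q(x)}$ is a unit vector. We define isometries $\iota_i\colon L^2(m;\cK_i)\to L^2(m;\cK_1\otimes\cK_3)$ by
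\[
 (\iota_1f)(x)=f(x)\otimes e_3(x),\qquad(\iota_3f)(x)=e_1(x)\otimes f(x).
\]
They send $\psi_1$ and $\psi_3$ to the same \emph{glued vector}
\begin{equation}\label{eq:Omega}
 \Omega:=\iota_1\psi_1=\iota_3\psi_3=\sqrt Q\;e_1\otimes e_3 .
\end{equation}

\subsection{The glued coupling}

Let $\Gamma_{12}\mapsto(\rho_1,\rho_2)$ and $\Gamma_{23}\mapsto(\rho_2,\rho_3)$. We take for $\Psi_1$ and $\Psi_3$ purifications of these couplings, with the middle system written last. Thus $\cK_i$ is the tensor product of the $i$-th copy of $\cH$ with an auxiliary space. Let $\rho_i^x\in\DM(\cH)$ be the reduced state of $e_i(x)$ on that copy.

\begin{lem}[Gluing]\label{lem:gluing}
The operator $\Gamma_{13}=\int_X\rho_1^x\otimes\rho_3^x\;Q(x)\dd m(x)$ is a coupling of $\rho_1$ and $\rho_3$, and
\[
 \cE(\Gamma_{13}|\rho_1\otimes\rho_3)\le\cE(\Gamma_{12}|\rho_1\otimes\rho_2).
\]
\end{lem}

\begin{proof}
We have $Q(x)\rho_1^x=(\Id\otimes\langle v_x|)\,\Gamma_{12}\,(\Id\otimes|v_x\rangle)$, which integrates to $\rho_1$ by \eqref{eq:frame}. In the same way $\int\rho_3^x\,Q\dd m=\rho_3$. Hence $\Gamma_{13}\mapsto(\rho_1,\rho_3)$. The measure-and-prepare channel
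\begin{equation}\label{eq:Lambda}
 \Lambda(\omega)=\int_X\langle v_x,\omega v_x\rangle\,\rho_3^x\dd m(x)
\end{equation}
satisfies $(\mathrm{id}\otimes\Lambda)(\Gamma_{12})=\Gamma_{13}$ and $\Lambda(\rho_2)=\rho_3$. The inequality follows from the monotonicity of $\cE$.
\end{proof}

\begin{rem}[From couplings to optimal values]\label{rem:reduction}
Fix $t\in(0,1)$ and $\kappa\in\R$. Suppose that, for all $\Gamma_{12}$ and $\Gamma_{23}$, the glued coupling satisfies
\[
 \Tr[C\Gamma_{13}]\le\frac{\Tr[C\Gamma_{12}]}{t}+\frac{\Tr[C\Gamma_{23}]}{1-t}+\kappa .
\]
Then the same inequality holds with $\fF^\eps(\rho_i,\rho_j)$ in place of $\Tr[C\Gamma_{ij}]$. To see this, add $\eps$ times the inequality of Lemma~\ref{lem:gluing}, use $\cE\ge0$ and $1\le1/t$, and take infima. Afterwards we will optimize in $t$, using
\begin{equation}\label{eq:opt}
 \inf_{0<t<1}\Big(\frac ut+\frac{u'}{1-t}\Big)=\big(\sqrt u+\sqrt{u'}\big)^2,\qquad u,u'\ge0 .
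\end{equation}
\fr
\end{rem}

\subsection{The cancellation lemma}

We let $\iota_i$ act componentwise on $n$-tuples. Inner products and squared norms of tuples are summed over the components.

\begin{lem}[Cancellation]\label{lem:cancel}
For $i\in\{1,3\}$, let $\xi_i=(\xi_{i,k})_k\in L^2(m;\cK_i)^n$. Assume that $\|\xi_1\|^2=\|\xi_3\|^2=\nu>0$ and that
\begin{equation}\label{eq:same_mean}
 \langle\psi_1(x),\xi_{1,k}(x)\rangle=\langle\psi_3(x),\xi_{3,k}(x)\rangle\qquad\text{for all $k$ and almost all $x$}.
\end{equation}
Then, for all $f_i\in L^2(m;\cK_i)^n$ and $t\in(0,1)$,
\[
 \|\iota_1f_1-\iota_3f_3\|^2\le\frac{\|f_1\|^2}{t}+\frac{\|f_3\|^2}{1-t}
 -\frac{\big|(1-t)\langle\xi_1,f_1\rangle+t\langle\xi_3,f_3\rangle\big|^2}{2\nu\,t(1-t)} .
\]
\end{lem}

\begin{proof}
Set $M=(1-t)\iota_1f_1+t\,\iota_3f_3$. Expanding the squares gives
\begin{equation}\label{eq:parallelogram}
 \|\iota_1f_1-\iota_3f_3\|^2=\frac{\|f_1\|^2}{t}+\frac{\|f_3\|^2}{1-t}-\frac{\|M\|^2}{t(1-t)} ,
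\end{equation}
so we need a lower bound on $\|M\|$. By \eqref{eq:same_mean} we can write
\[
 \xi_{i,k}(x)=s_k(x)e_i(x)+\xi^\perp_{i,k}(x),\qquad \xi^\perp_{i,k}(x)\perp e_i(x),
\]
with scalar functions $s_k$ that do not depend on $i$. Define
\[
 \Xi_k=s_k\,e_1\otimes e_3+\xi^\perp_{1,k}\otimes e_3+e_1\otimes\xi_{3,k}^\perp .
\]
The three summands are pointwise orthogonal, so $\|\Xi\|^2=2\nu-\|s\|^2\le2\nu$. The difference $\Xi-\iota_1\xi_1=e_1\otimes\xi_3^\perp$ is orthogonal to the range of $\iota_1$. Hence $\langle\Xi,\iota_1f_1\rangle=\langle\xi_1,f_1\rangle$, and by symmetry $\langle\Xi,\iota_3f_3\rangle=\langle\xi_3,f_3\rangle$. The Cauchy--Schwarz inequality now yields
\[
 \big|(1-t)\langle\xi_1,f_1\rangle+t\langle\xi_3,f_3\rangle\big|^2=|\langle\Xi,M\rangle|^2\le2\nu\|M\|^2 ,
\]
and we conclude by \eqref{eq:parallelogram}.
\end{proof}

\section{The triangle inequality for the quadrature cost}\label{sec:ccr}

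In this section $\cH=L^2(\R^d)$. The annihilation operator $a_j=(x_j+ip_j)/\sqrt{2\hbar}$ and its adjoint are closed on the common domain $\mathrm{Dom}(x_j)\cap\mathrm{Dom}(p_j)$, where $\|a_j^*\phi\|^2=\|a_j\phi\|^2+\|\phi\|^2$. Let $\Psi$ be a purification of a coupling $\Gamma$ of two elements of $\DM_2(\cH)$. The commutation relations give
\begin{equation}\label{eq:wick}
 \Tr[C\Gamma]=2\hbar\,N(\Gamma)+2d\hbar,\qquad N(\Gamma):=\sum_{j=1}^d\big\|(a_j\otimes\Id-\Id\otimes a_j)\Psi\big\|^2 .
\end{equation}

We identify $y\in\R^{2d}$ with $z\in\bC^d$ through $z_j=(y_j+iy_{d+j})/\sqrt{2\hbar}$. In terms of the Hermite basis $(|k\rangle)_{k\in\mathbb N^d}$, the coherent states are
\[
 v_z=e^{-|z|^2/2}\sum_k\frac{z^k}{\sqrt{k!}}\,|k\rangle,\qquad a_jv_z=z_jv_z .
\]
They satisfy \eqref{eq:frame} with $X=\bC^d$ and $m$ equal to $\pi^{-d}$ times the Lebesgue measure, see \cite{Perelomov}. The \emph{Husimi measure} of $\sigma$ is $\langle v_z,\sigma v_z\rangle\dd m(z)$, viewed in the variable $y$. Its density is positive almost everywhere, because $e^{|z|^2/2}\langle\phi,v_z\rangle$ is a nonzero entire function whenever $\phi\neq0$. Section~\ref{sec:gluing} therefore applies.

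\subsection{The noise of the measurement}

The vector $\xi$ below is the familiar vacuum noise of a joint measurement of position and momentum.

\begin{lem}[Noise vector]\label{lem:noise}
Let $\Psi\in\cK\otimes\cH$ be a unit vector with reduced state $\sigma\in\DM_2(\cH)$. Set $\psi=B\Psi$, $Q(z)=\langle v_z,\sigma v_z\rangle$ and
\[
 \xi_j=z_j\psi-B(a_j\Psi),\qquad j=1,\dots,d .
\]
Then $\xi_j\in L^2(m;\cK)$, and:
\begin{itemize}
 \item[1)] $\xi_j$ is orthogonal to the range of $B$;
 \item[2)] $\|\xi_j\|=1$;
 \item[3)] $\langle\psi(z),\xi_j(z)\rangle=-\partial_{\bar z_j}Q(z)$ for every $z$.
\end{itemize}
\end{lem}

\begin{proof}
For $\Phi$ in the domain of $a_j^*$ we have $B(a_j^*\Phi)=\bar z_jB\Phi$. The vector $\Psi$ lies in this domain because $\sigma\in\DM_2(\cH)$. Hence
\[
 \|z_j\psi\|^2=\|\bar z_j\psi\|^2=\|a_j^*\Psi\|^2=\|B(a_j\Psi)\|^2+1 .
\]
For every such $\Phi$ we also have
\[
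 \langle B\Phi,z_j\psi\rangle=\langle B(a_j^*\Phi),B\Psi\rangle=\langle\Phi,a_j\Psi\rangle=\langle B\Phi,B(a_j\Psi)\rangle .
\]
This proves 1) by density, and 2) follows from Pythagoras' theorem.

For 3), the function $z\mapsto e^{|z|^2/2}v_z$ is holomorphic, and its derivative in $z_j$ is $e^{|z|^2/2}a_j^*v_z$. Therefore
\[
 \partial_{\bar z_j}Q(z)=-z_jQ(z)+\langle a_j^*v_z,\sigma v_z\rangle .
\]
On the other hand, $B(a_j\Psi)(z)=\langle a_j^*v_z|\Psi$, so that $\langle\psi(z),B(a_j\Psi)(z)\rangle=\langle a_j^*v_z,\sigma v_z\rangle$. Since $\|\psi(z)\|^2=Q(z)$, the claim follows.
\end{proof}

We can now bound the cost of the glued vector. Nothing is assumed about the commutation relations of the two outer systems.

\begin{proposition}[Cost of gluing]\label{prop:key}
Let $\rho_2\in\DM_2(\cH)$, and let $\Psi_1,\Psi_3,\Omega$ be as in Section~\ref{sec:gluing}. For $i\in\{1,3\}$ and $1\le j\le d$, let $A_{i,j}$ be a closed, densely defined operator on $\cK_i$ with $\Psi_i\in\mathrm{Dom}(A_{i,j}\otimes\Id)$. Set
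\[
 N_i=\sum_j\|(A_{i,j}-a_j)\Psi_i\|^2,\qquad N_{13}=\sum_j\int\|(A_{1,j}-A_{3,j})\Omega(z)\|^2\dd m(z).
\]
Then, for every $t\in(0,1)$,
\begin{equation}\label{eq:key}
 N_{13}\le\frac{N_1+d/2}{t}+\frac{N_3+d/2}{1-t}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_i=(\xi_{i,j})_j$ be the noise vector of $\Psi_i$. By Lemma~\ref{lem:noise} we have $\|\xi_i\|^2=d$. Moreover \eqref{eq:same_mean} holds, since both sides equal $-\partial_{\bar z_j}Q$ in the $j$-th component.

Because $A_{i,j}$ is closed and acts only on $\cK_i$, the vector $\psi_i(z)$ lies in its domain and $A_{i,j}\psi_i(z)=B(A_{i,j}\Psi_i)(z)$. Define
\[
 f_{i,j}=(z_j-A_{i,j})\psi_i=\xi_{i,j}+B\big((a_j-A_{i,j})\Psi_i\big).
\]
The two terms on the right are orthogonal by Lemma~\ref{lem:noise}. Thus
\[
 \|f_i\|^2=d+N_i,\qquad\langle\xi_i,f_i\rangle=d .
\]
By \eqref{eq:Omega} we have $\iota_1f_{1,j}-\iota_3f_{3,j}=(A_{3,j}-A_{1,j})\Omega$. Lemma~\ref{lem:cancel} with $\nu=d$ gives
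\[
 N_{13}\le\frac{N_1+d}{t}+\frac{N_3+d}{1-t}-\frac{d}{2t(1-t)} .
\]
This is \eqref{eq:key}, because $\frac1{t(1-t)}=\frac1t+\frac1{1-t}$.
\end{proof}

\subsection{Three quantum states}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma_{12}\mapsto(\rho_1,\rho_2)$ and $\Gamma_{23}\mapsto(\rho_2,\rho_3)$, and let $\Gamma_{13}$ be the glued coupling of Lemma~\ref{lem:gluing}. We apply Proposition~\ref{prop:key} with $A_{i,j}$ equal to $a_j$ acting on the $i$-th copy of $\cH$. Then $N_1=N(\Gamma_{12})$ and $N_3=N(\Gamma_{23})$.

The vector $e_1(z)\otimes e_3(z)$ purifies $\rho_1^z\otimes\rho_3^z$. Since $C\geq 0$, monotone convergence shows that the cost of a mixture is the average of the costs. By \eqref{eq:wick},
\[
 \Tr[C\Gamma_{13}]=\int\Tr[C(\rho_1^z\otimes\rho_3^z)]\,Q(z)\dd m(z)=2\hbar N_{13}+2d\hbar .
\]
Multiplying \eqref{eq:key} by $2\hbar$ and using \eqref{eq:wick} again, we obtain
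\[
 \Tr[C\Gamma_{13}]-2d\hbar\le\frac{\Tr[C\Gamma_{12}]-d\hbar}{t}+\frac{\Tr[C\Gamma_{23}]-d\hbar}{1-t}.
\]
Remark~\ref{rem:reduction} and \eqref{eq:opt} now give
\[
 F_{13}-2d\hbar\le\big(\sqrt{F_{12}-d\hbar}+\sqrt{F_{23}-d\hbar}\big)^2,
\]
which is \eqref{eq:main}.
\end{proof}

\begin{rem}[Exactly half of the noise cancels]
The constant $d/2$ in \eqref{eq:key} cannot be lowered. Take $\Gamma_{12}=\Gamma_{23}=\int|v_w\rangle\langle v_w|^{\otimes2}\dd\gamma(w)$, where $\gamma$ is the Gaussian measure with density proportional to $e^{-|w|^2/r}$. Then $N_1=N_3=0$. The state $\rho_1^z=\rho_3^z$ is a Gaussian mixture of coherent states, with variance $r/(r+1)$ in each complex coordinate. Hence $N_{13}=2dr/(r+1)$. As $r\to\infty$ this tends to $2d$, the right-hand side of \eqref{eq:key} at $t=1/2$.\fr
\end{rem}

\subsection{Mixed triples}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Write $\theta_i=\theta(\rho_i)$, and fix couplings of $(\rho_1,\rho_2)$ and $(\rho_2,\rho_3)$, with costs $c_{12}$ and $c_{23}$. By \eqref{eq:opt}, it suffices to find a coupling of $(\rho_1,\rho_3)$ whose cost $c_{13}$ satisfies
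\begin{equation}\label{eq:mixed_t}
 c_{13}-\theta_1-\theta_3\le\frac{c_{12}-\theta_1}{t}+\frac{c_{23}-\theta_3}{1-t}\qquad\text{for all }t\in(0,1).
\end{equation}

\smallskip\noindent
\textit{Case 1: $\rho_2$ is quantum.} Let $i\in\{1,3\}$. If $\rho_i$ is quantum, we choose $\Psi_i$, $A_{i,j}$ and $\rho_i^z$ as in the previous proof. If $\rho_i$ is classical, the coupling is a family $(\sigma_y)$. We regard the Hilbert--Schmidt operator $\sigma_y^{1/2}$ as a purification $\Psi_i(y)\in\overline{\cH}\otimes\cH$ of $\sigma_y$. This defines a unit vector
\[
 \Psi_i\in\cK_i\otimes\cH,\qquad\cK_i=L^2(\rho_i;\overline\cH),
\]
with reduced state $\rho_2$. We let $A_{i,j}$ be the multiplication by $(y_j+iy_{d+j})/\sqrt{2\hbar}$, and we let $\rho_i^z$ be the probability measure with density $\|e_i(z)(y)\|^2=\langle v_z,\sigma_yv_z\rangle/Q(z)$ with respect to $\rho_i$.

For both kinds of state, $\int\rho_i^z\,Q\dd m=\rho_i$. Hence the mixture $\int\rho_1^z\otimes\rho_3^z\,Q\dd m$ is a coupling of $\rho_1$ and $\rho_3$. When $\rho_1$ is classical and $\rho_3$ is quantum, this mixture is the family $y\mapsto\Lambda(\sigma_y)$ with $\Lambda$ as in \eqref{eq:Lambda}; the opposite case is symmetric. As in \eqref{eq:wick}, normal ordering produces a term $d\hbar$ for each quantum system. Thus, by Tonelli's theorem,
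\[
 c_{12}=2\hbar N_1+\theta_1+d\hbar,\qquad c_{23}=2\hbar N_3+\theta_3+d\hbar,\qquad c_{13}=2\hbar N_{13}+\theta_1+\theta_3,
\]
and \eqref{eq:mixed_t} is \eqref{eq:key} multiplied by $2\hbar$.

\smallskip\noindent
\textit{Case 2: $\rho_2$ is classical.} No measurement is needed, and we argue as in \cite{GP22}. Disintegrate the two couplings with respect to $\rho_2$ into families of states $\rho_1^z$ and $\rho_3^z$, and take the coupling $\int\rho_1^z\otimes\rho_3^z\dd\rho_2(z)$. If exactly one outer state is classical, the corresponding family of density operators is obtained by conditioning on its variable.

For fixed $z$, represent $\rho_i^z$ by a unit vector $e_i$: a purification in the quantum case, and the constant function $1\in L^2(\rho_i^z)$ in the classical case. With $A_{i,j}$ as above, put $f_i=((z_j-A_{i,j})e_i)_j$. The cost between $\rho_i^z$ and the point $z$ is $2\hbar\|f_i\|^2+\theta_i$. The cost of $\rho_1^z\otimes\rho_3^z$ is
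\[
 2\hbar\|f_1\otimes e_3-e_1\otimes f_3\|^2+\theta_1+\theta_3\le\frac{2\hbar\|f_1\|^2}{t}+\frac{2\hbar\|f_3\|^2}{1-t}+\theta_1+\theta_3 .
\]
Integrating with respect to $\rho_2$ gives \eqref{eq:mixed_t}.
\end{proof}

\section{The triangle inequality for compact groups}\label{sec:group}

In finite dimension there are no annihilation operators having all coherent states as eigenvectors. We replace them with root vectors, in a frame that rotates with the outcome of the measurement.

\subsection{Coherent states and the moving frame}

We recall some standard facts, see \cite{Knapp,Perelomov}. Extend the inner product of $\fg$ to a Hermitian one on $\fg_\bC$, and extend $\mathrm{d}\pi$ to a complex linear map $J$ on $\fg_\bC$. Let $Z\mapsto Z^*$ be the antilinear involution equal to $-1$ on $\fg$, so that $J(Z)^*=J(Z^*)$. Let $\mathfrak t$ be the Lie algebra of the maximal torus. The space $\fg_\bC$ has an orthonormal basis
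\begin{equation}\label{eq:basis}
 T_1,\dots,T_r,\qquad E_\alpha,\ E_\alpha^*\quad(\alpha>0),
\end{equation}
where the $T_l=T_l^*$ span $i\mathfrak t$ and $E_\alpha$ is a root vector for $\alpha$. The element $T_\alpha=[E_\alpha,E_\alpha^*]$ of $i\mathfrak t$ satisfies $\langle T_\alpha,T\rangle=\alpha(T)$ for $T\in i\mathfrak t$. A unit highest weight vector $v$ satisfies
\[
 J(T)v=\lambda(T)v,\qquad J(E_\alpha)v=0 .
\]
Consequently $w_\alpha:=J(E_\alpha^*)v$ has squared norm $\langle\lambda,\alpha\rangle$. If $h=0$, then all $w_\alpha$ vanish, $\cH=\bC v$, and Theorem~\ref{thm:group} is trivial. We assume from now on that $h>0$.

Set $T_+=\sum_{\alpha>0}T_\alpha$. Every weight of $\pi$ is $\lambda$ minus a sum of positive roots, and positive roots are positive on $T_+$. Therefore
\begin{equation}\label{eq:top}
 J(T_+)\le h\,\Id .
\end{equation}

Let $X=G$, let $m$ be the Haar measure of total mass $\dim\cH$, and set $v_g=\pi(g)v$. Schur's lemma gives
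\begin{equation}\label{eq:schur}
 \int_G|\pi(g)w\rangle\langle\pi(g)w|\dd m(g)=\|w\|^2\,\Id\qquad\text{for all }w\in\cH,
\end{equation}
and in particular \eqref{eq:frame}. The function $Q$ is real analytic and not identically zero on the connected group $G$, so it is positive almost everywhere.

Fix couplings $\Gamma_{12}$ and $\Gamma_{23}$, with purifications $\Psi_1,\Psi_3$ and glued coupling $\Gamma_{13}$ as in Section~\ref{sec:gluing}. Put $c_1=\Tr[C\Gamma_{12}]$ and $c_3=\Tr[C\Gamma_{23}]$. We write $J_i$ for $J$ acting on the $i$-th copy of $\cH$. For $i\in\{1,3\}$ and $Z\in\fg_\bC$, define elements of $L^2(m;\cK_i)$ by
\[
 \phi_i[Z](g)=J_i(\Ad_gZ)\,\psi_i(g),\qquad\xi_{i,\alpha}(g)=\langle\pi(g)w_\alpha|\Psi_i .
\]
Finally, set $\xi_i=(\xi_{i,\alpha})_{\alpha>0}$ and
\[
 f_i=\big(\phi_i[E_\alpha]\big)_{\alpha>0},\qquad u_i=\big(\phi_i[T_l]-\lambda(T_l)\psi_i\big)_{1\le l\le r},\qquad b_i=\langle\psi_i,\phi_i[T_+]\rangle .
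\]
Since $J(\Ad_gZ)=\pi(g)J(Z)\pi(g)^*$, the number $b_i$ is real, and $b_i\le h$ by \eqref{eq:top}.

\begin{lem}[Noise vector for compact groups]\label{lem:noise_group}
The tuples $\xi_1,\xi_3$ satisfy \eqref{eq:same_mean}. Moreover $\|\xi_i\|^2=h$ and $\langle\xi_i,f_i\rangle=b_i$.
\end{lem}

\begin{proof}
We have $\langle\psi_i(g),\xi_{i,\alpha}(g)\rangle=\langle\pi(g)w_\alpha,\rho_2\pi(g)v\rangle$, which does not depend on $i$. By \eqref{eq:schur}, $\|\xi_i\|^2=\sum_\alpha\|w_\alpha\|^2=h$.

For an operator $Y$ on $\cH\otimes\cH$, acting on the $i$-th and the middle system in this order, set
\[
 L(Y)=\int_G\big\langle\Psi_i,\pi(g)^{\otimes2}\,Y\,(\pi(g)^*)^{\otimes2}\Psi_i\big\rangle\dd m(g).
\]
By invariance of the Haar measure, $L$ vanishes on every commutator $[J(Z)\otimes\Id+\Id\otimes J(Z),Y]$ with $Z\in\fg$, hence also with $Z\in\fg_\bC$. Take $Z=E_\alpha^*$ and $Y=J(E_\alpha)\otimes|v\rangle\langle v|$. Since $J(E_\alpha)v=0$, the commutator equals
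\[
 -J(T_\alpha)\otimes|v\rangle\langle v|+J(E_\alpha)\otimes|w_\alpha\rangle\langle v| .
\]
Applying $L$ gives $\langle\xi_{i,\alpha},\phi_i[E_\alpha]\rangle=\langle\psi_i,\phi_i[T_\alpha]\rangle$. It remains to sum over $\alpha>0$.
\end{proof}

\begin{lem}[The costs in the moving frame]\label{lem:frame}
For $i\in\{1,3\}$,
\begin{align}
 c_i&=\|u_i\|^2+2\|f_i\|^2+h-b_i,\label{eq:ci}\\
 \Tr[C\Gamma_{13}]&=\|\iota_1u_1-\iota_3u_3\|^2+2\|\iota_1f_1-\iota_3f_3\|^2+b_1+b_3 .\label{eq:c13}
\end{align}
\end{lem}

\begin{proof}
Since $B$ is an isometry,
\[
 c_i=\int_G\sum_k\big\|\langle v_g|\big(J_i(X_k)-J_2(X_k)\big)\Psi_i\big\|^2\dd m(g).
\]
For fixed $g$, the sum is the squared Hilbert--Schmidt norm of a linear map on $\fg_\bC$. We may therefore replace $(X_k)$ by the image of the basis \eqref{eq:basis} under the unitary map $\Ad_g$. Now
\[
 \langle v_g|J_2(\Ad_gZ)\Psi_i=\langle\pi(g)J(Z^*)v|\Psi_i ,
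\]
which equals $\lambda(T_l)\psi_i(g)$, $\xi_{i,\alpha}(g)$ and $0$ for $Z=T_l$, $E_\alpha$ and $E_\alpha^*$ respectively. Hence
\[
 c_i=\|u_i\|^2+\|f_i-\xi_i\|^2+\sum_{\alpha>0}\|\phi_i[E_\alpha^*]\|^2 .
\]
The second term is $\|f_i\|^2-2b_i+h$ by Lemma~\ref{lem:noise_group}. The third is $\|f_i\|^2+b_i$, because $[E_\alpha,E_\alpha^*]=T_\alpha$. This proves \eqref{eq:ci}.

Next, put $D_g(Z)=J_1(\Ad_gZ)-J_3(\Ad_gZ)$. The same change of basis gives
\[
 \Tr[C\Gamma_{13}]=\int_G\sum_Z\|D_g(Z)\Omega(g)\|^2\dd m(g)=\sum_Z\|\iota_1\phi_1[Z]-\iota_3\phi_3[Z]\|^2,
\]
where $Z$ runs over \eqref{eq:basis}. Since $\iota_1\psi_1=\iota_3\psi_3$, the terms $Z=T_l$ add up to $\|\iota_1u_1-\iota_3u_3\|^2$. The terms $Z=E_\alpha$ add up to $\|\iota_1f_1-\iota_3f_3\|^2$. Finally, $D_g(E_\alpha^*)=D_g(E_\alpha)^*$ and
\[
 [D_g(E_\alpha),D_g(E_\alpha)^*]=J_1(\Ad_gT_\alpha)+J_3(\Ad_gT_\alpha).
\]
So the terms $Z=E_\alpha^*$ add up to $\|\iota_1f_1-\iota_3f_3\|^2+b_1+b_3$, which proves \eqref{eq:c13}.
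\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $t\in(0,1)$ and $b=(1-t)b_1+tb_3$. In \eqref{eq:c13}, we bound the first term using \eqref{eq:parallelogram}, and the second using Lemma~\ref{lem:cancel} with $\nu=h$. Together with Lemma~\ref{lem:noise_group}, the bound $b_i\le h$ and \eqref{eq:ci}, this gives
\begin{align*}
 \Tr[C\Gamma_{13}]
 &\le\frac{\|u_1\|^2+2\|f_1\|^2}{t}+\frac{\|u_3\|^2+2\|f_3\|^2}{1-t}-\frac{b^2}{h\,t(1-t)}+2h\\
 &=\frac{c_1}{t}+\frac{c_3}{1-t}-\frac{h-b+b^2/h}{t(1-t)}+2h .
\end{align*}
For every real $b$ we have $h-b+b^2/h\ge3h/4$. Since $t(1-t)\le1/4$, it follows that
\[
 \Tr[C\Gamma_{13}]\le\frac{\Tr[C\Gamma_{12}]}{t}+\frac{\Tr[C\Gamma_{23}]}{1-t}-h .
\]
Remark~\ref{rem:reduction} and \eqref{eq:opt} conclude the proof.
\end{proof}

\section{The zero-point energy}\label{sec:zero}

We return to the notation of Section~\ref{sec:ccr}.

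\subsection{Comparison with the Husimi measures}

Measuring both systems of a coupling produces a coupling of the Husimi measures, but the noise increases its cost. We avoid this loss with a dynamical argument. We use one half of the Benamou--Brenier formula \cite[Theorem~8.3.1]{AGS}: if a $W_2$-continuous curve $(\mu_t)_{t\in[0,1]}$ solves $\partial_t\mu_t+\mathrm{div}(\beta_t\mu_t)=0$ in the sense of distributions, for a Borel vector field $\beta$, then
\begin{equation}\label{eq:BB}
 W_2(\mu_0,\mu_1)\le\int_0^1\|\beta_t\|_{L^2(\mu_t)}\dd t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:husimi}]
Let $\Gamma\mapsto(\rho,\sigma)$, with purification $\Psi$. We apply Lemma~\ref{lem:noise} on $\cH\otimes\cH=L^2(\R^{2d})$, with variables $(z,w)\in\bC^d\times\bC^d$. The density $Q(z,w)=\langle v_z\otimes v_w,\Gamma(v_z\otimes v_w)\rangle$ has an integrable gradient, by part 3) of that lemma. For $1\le j\le d$ define
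\[
 V_j(z,w)=\frac{\big\langle\psi(z,w),B\big((\Id\otimes a_j-a_j\otimes\Id)\Psi\big)(z,w)\big\rangle}{Q(z,w)} .
\]
We regard $(z,w)$ as a random variable with density $Q$. The Cauchy--Schwarz inequality and part 3) of Lemma~\ref{lem:noise} give, respectively,
\begin{equation}\label{eq:V}
 \bE|V|^2\le N(\Gamma),\qquad V_j=w_j-z_j+\frac{(\partial_{\bar w_j}-\partial_{\bar z_j})Q}{Q}.
\end{equation}

Let $\zeta\in\bC^d$ be an independent Gaussian variable with density proportional to $e^{-|\zeta|^2}$. Let $\mu_t$ be the law of
\[
 Z_t=(1-t)z+tw+\sqrt{2t(1-t)}\,\zeta .
\]
This curve is $W_2$-continuous, and it joins the Husimi measures of $\rho$ and $\sigma$, written in the complex variable. Take a real function $\chi\in C_c^\infty(\bC^d)$, and write $\partial_j,\bar\partial_j$ for the Wirtinger derivatives. For $0<t<1$, Gaussian integration by parts gives
\[
 \frac{\mathrm d}{\mathrm dt}\bE\,\chi(Z_t)=2\re\sum_j\bE\big[\partial_j\chi(Z_t)(w_j-z_j)\big]+(2-4t)\sum_j\bE\big[\partial_j\bar\partial_j\chi(Z_t)\big].
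\]
On the other hand, by \eqref{eq:V} and an integration by parts in $(z,w)$,
\[
 \bE\big[\partial_j\chi(Z_t)\,(V_j-w_j+z_j)\big]=(1-2t)\,\bE\big[\partial_j\bar\partial_j\chi(Z_t)\big].
\]
The second-order terms match, and we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\bE\,\chi(Z_t)=2\re\sum_j\bE\big[\partial_j\chi(Z_t)V_j\big]=\bE\big[\nabla\chi(Z_t)\cdot V\big],
\]
where the last product is the Euclidean one on $\bC^d\cong\R^{2d}$. Thus $(\mu_t)$ solves the continuity equation with $\beta_t(Z_t)=\bE[V\,|\,Z_t]$. By \eqref{eq:BB}, Jensen's inequality and \eqref{eq:V}, we get $W_2(\mu_0,\mu_1)^2\le N(\Gamma)$. In the variable $y$ this reads
\[
 W_2(\tilde\rho,\tilde\sigma)^2\le2\hbar N(\Gamma)=\Tr[C\Gamma]-2d\hbar .
\]
Taking the infimum over $\Gamma$ proves the bound.

The only coupling of two coherent states $v_z,v_w$ is their product, for which $N=|z-w|^2$. Their Husimi measures are translates of each other by a vector of length $\sqrt{2\hbar}\,|z-w|$. Hence equality holds in this case.
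\end{proof}

\subsection{Limits of the triangle inequality}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
\textit{The positive part of 1).} Let $0\le c\le2/3$ and $S_{ij}=\MK(\rho_i,\rho_j)^2/(d\hbar)$, so that $S_{ij}\ge2$. By the Cauchy--Schwarz inequality,
\[
 \sqrt{(S_{12}-1)(S_{23}-1)}+(1-c)\le\sqrt{(S_{12}-c)(S_{23}-c)} .
\]
Inserting this in \eqref{eq:main} gives
\[
 S_{13}-c\le\big(\sqrt{S_{12}-c}+\sqrt{S_{23}-c}\big)^2-(2-3c),
\]
and $2-3c\geq0$.

\smallskip\noindent
\textit{The negative part of 1), and 2).} We use a two-level computation similar to those in \cite{FECZ,Miller}. First let $d=1$, and set $\omega_p=(1-p)|0\rangle\langle0|+p|1\rangle\langle1|$. Any $\Gamma\mapsto(\omega_p,\omega_q)$ is supported on the span of $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, so
\[
 N(\Gamma)=p+q-2\re\langle01|\Gamma|10\rangle .
\]
The marginal constraints give $\langle10|\Gamma|10\rangle\le\min\{p,1-q\}$ and $\langle01|\Gamma|01\rangle\le\min\{q,1-p\}$. Since $\Gamma\ge0$,
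\[
 N(\Gamma)\ge n(p,q):=p+q-2\min\Big\{\sqrt{pq},\sqrt{(1-p)(1-q)}\Big\}.
\]
This bound is attained. If $p+q\le1$, take $\Gamma=(1-p-q)|00\rangle\langle00|+|\phi\rangle\langle\phi|$ with $\phi=\sqrt p\,|10\rangle+\sqrt q\,|01\rangle$. If $p+q\geq1$, take $\Gamma=(p+q-1)|11\rangle\langle11|+|\phi\rangle\langle\phi|$ with $\phi=\sqrt{1-q}\,|10\rangle+\sqrt{1-p}\,|01\rangle$.

For general $d$, the quantity $N$ is a sum over the modes. Restricting a coupling to each mode gives a lower bound, which tensor powers of the above couplings attain. Hence
\[
 \MK(\omega_p^{\otimes d},\omega_q^{\otimes d})^2=2d\hbar\,\big(1+n(p,q)\big).
\]
For $\rho=\omega_{16/25}^{\otimes d}$ and $\sigma=\omega_{9/25}^{\otimes d}$ we find
\[
 \MK(\rho,\rho)^2=\big(2+\tfrac{28}{25}\big)d\hbar,\qquad\MK(\rho,\sigma)^2=\big(2+\tfrac2{25}\big)d\hbar,\qquad\MK(\sigma,\sigma)^2=2d\hbar .
\]
The quantity in 2) therefore equals $-\frac{12}{25}d\hbar$. The triple $(\rho,\sigma,\rho)$ violates the inequality in 1) when $2-c+\frac{28}{25}>4(2-c+\frac2{25})$, that is, when $c>\frac{26}{15}$. Since $n$ is continuous, the violation persists for three distinct states.

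\smallskip\noindent
\textit{Proof of 3).} Let $s_1,s_2,s_3$ be the Pauli matrices. On $\bC^2\oplus\bC^2\oplus\bC^2$ take $R_k=s_k\oplus(-s_k)\oplus s_k$, and let $\rho_i$ be the maximally mixed state of the $i$-th summand. The singlet vector has maximally mixed marginals and is annihilated by every $s_k\otimes\Id+\Id\otimes s_k$. Thus $\fF^0(\rho_1,\rho_2)=\fF^0(\rho_2,\rho_3)=0$. A coupling of $\rho_1$ and $\rho_3$ is supported on the product of the first and third summands, where $C=6\,\Id-2\sum_ks_k\otimes s_k\ge4\,\Id$. Hence $\fF^0(\rho_1,\rho_3)\ge4$.
\end{proof}

\end{document}
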